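\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\sur}{\operatorname{sur}}

\title{Optimal degree conditions for color-biased powers of Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor in the additive term, the minimum degree that forces the $k$th power of a Hamilton cycle with prescribed color-bias. For all $k,r\ge2$ and $m\ge1$, every large $r$-edge-colored $n$-vertex graph with minimum degree at least
\[
\max\Big\{\frac{k}{k+1},\frac{r+1}{2r}\Big\}\,n+C_{k,r}\,m
\]
contains such a power with color-bias at least $m$. Both the leading term and the linear dependence on $m$ are best possible. This settles, for every number of colors, a problem raised by Balogh, Csaba, Pluh\'ar and Treglown and by Freschi, Hyde, Lada and Treglown. Brada\v{c} had solved the two-color case with an error term $o(n)$ in the degree. We also prove a stability theorem that holds within an additive constant of the P\'osa--Seymour threshold. The proof combines a local switching argument with an extension theorem: minimum degree $\frac{kn}{k+1}+C_km$ suffices to complete any disjoint $k$th powers of paths on $m$ vertices in total to the $k$th power of a Hamilton cycle.
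\end{abstract}

\section{Introduction}

A \emph{$k$-path} in a graph $G$ is a sequence of distinct vertices in which any two terms at distance at most $k$ are adjacent. A \emph{Hamilton $k$-cycle}, or $k$th power of a Hamilton cycle, is a cyclic ordering of $V(G)$ with the same property. Its edges are the $kn$ pairs at cyclic distance at most $k$, where $n=|V(G)|$. P\'osa and Seymour conjectured the following extension of Dirac's theorem, which Koml\'os, S\'ark\"ozy and Szemer\'edi proved for large graphs.

\begin{theorem}[\cite{KSS}]\label{thm:KSS}
For every $k\ge1$, every sufficiently large $n$-vertex graph $G$ with $\delta(G)\ge\frac{kn}{k+1}$ contains a Hamilton $k$-cycle.
\end{theorem}

Discrepancy theory asks when such a spanning structure can be found with an uneven distribution of colors. Given a coloring $\chi:E(G)\to[r]$, the \emph{color-bias} of a Hamilton $k$-cycle $H$ is
\[
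d_\chi(H)=\max_{i\in[r]}\Big|\,|\chi^{-1}(i)\cap E(H)|-\frac{kn}{r}\Big|.
\]
Throughout, $k$ and $r$ are fixed and $n$ is sufficiently large in terms of them. The parameter $m$ may depend on $n$ in any way.

The case $k=1$ is well understood. Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP} found the threshold $\frac34n$ for two colors. Freschi, Hyde, Lada and Treglown~\cite{FHLT} and Gishboliner, Krivelevich and Michaeli~\cite{GKM} then showed that minimum degree $\frac{r+1}{2r}n+\Theta(m)$ is what forces color-bias $m$. Chen, Rong and Xu~\cite{CRX} proved that the extremal colorings remain the only obstructions down to minimum degree $\frac n2+\Theta(m)$.

Balogh, Csaba, Pluh\'ar and Treglown~\cite{BCPT} posed the corresponding problem for $k\ge2$, and the authors of~\cite[Section~4]{FHLT} asked whether a variant of their switching method could resolve it. Brada\v{c} obtained an asymptotic answer for two colors.

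\begin{theorem}[\cite{Bradac}]\label{thm:Bradac}
For every $k\ge2$ and $\eta>0$ there is $\gamma>0$ such that every large $2$-edge-colored $n$-vertex graph with minimum degree at least $\big(\max\{\frac{k}{k+1},\frac34\}+\eta\big)n$ contains a Hamilton $k$-cycle with color-bias at least $\gamma n$.
\end{theorem}

Two questions remain. The first is the threshold for $r\ge3$ colors. The number of colors matters for Hamilton cycles, and it also matters for clique tilings, as Chan, Cheng, Gishboliner and Li~\cite{CCGL} recently showed. The second is how the color-bias grows with the degree. The constant $\gamma$ in Theorem~\ref{thm:Bradac} comes from the regularity lemma, and the theorem gives no information when the degree is within $o(n)$ of the threshold. The following constructions show what one can hope for. Their two-color versions appear in~\cite{BCJP,Bradac}.

\paragraph{Extremal construction for general $k$ and $r$:} Let $r\mid t$ and $m\ge0$. Take a complete $(k+1)$-partite graph with parts $V_1,\dots,V_{k+1}$ of size $t$. Label its vertices with colors, using each color $t/r$ times in each part. For $i>j$, give each edge between $V_i$ and $V_j$ the label of its end in $V_i$. Add a set $V_0$ of $(k+1)m$ vertices adjacent to all other vertices, and color the new edges arbitrarily. Then $\delta(G)=\frac{kn}{k+1}+m$.

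In a Hamilton $k$-cycle $H$, all but $O(m)$ vertices are at distance more than $k$ from $V_0$. Such a vertex of $V_i$ has exactly two $H$-neighbors in each other part, so it passes its label to $2(i-1)$ edges. Every color therefore appears at least $k(k+1)t/r-O(m)$ times. Hence $d_\chi(H)=O(m)$, and $d_\chi(H)=0$ if $m=0$.

\paragraph{Extremal construction for $k=r=2$:} Join an independent set $Y$ of size $\frac n4-m$ completely to a clique on the remaining vertices. Color the edges meeting $Y$ red and all others blue. Then $\delta(G)=\frac34n+m$, and every Hamilton $2$-cycle has exactly $n-4m$ red edges, so its color-bias is $4m$.

\medskip
Our main result answers both questions by matching these constructions.

\begin{theorem}\label{thm:main}
For all $k,r\ge2$ there are $C$ and $n_0$ such that the following holds for all integers $n\ge n_0$ and $m\ge1$. If $G$ is an $n$-vertex graph with
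\[
\delta(G)\ge\max\Big\{\frac{k}{k+1},\frac{r+1}{2r}\Big\}\,n+Cm,
\]
then for every $\chi:E(G)\to[r]$ there is a Hamilton $k$-cycle $H\subseteq G$ with $d_\chi(H)\ge m$.
\end{theorem}

The maximum equals $\frac{k}{k+1}$ unless $k=r=2$. Outside that case, a constant added to the P\'osa--Seymour bound already forces an unbalanced Hamilton $k$-cycle. Even for two colors, Theorem~\ref{thm:main} strengthens Theorem~\ref{thm:Bradac}: it allows $\eta=O(1/n)$, and it gives $\gamma$ linear in $\eta$.

We deduce Theorem~\ref{thm:main} from a stability result. Call an edge-coloring \emph{standard} if there are a \emph{base color} $b$ and an independent set $Y$ such that all edges avoiding $Y$ have color $b$, and for each $y\in Y$ all edges at $y$ have a single color other than $b$.

\begin{theorem}\label{thm:stability}
For all $k,r\ge2$ there are $C$ and $n_0$ such that the following holds for all integers $n\ge n_0$ and $m\ge1$. Let $G$ be an $r$-edge-colored $n$-vertex graph with $\delta(G)\ge\frac{kn}{k+1}+Cm$. Then at least one of the following occurs:
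\begin{enumerate}
\item[\textup{(1)}] for some color $i$, there are $m+1$ Hamilton $k$-cycles with pairwise different numbers of edges of color $i$;
\item[\textup{(2)}] there is a set $W$ of at most $4r(m-1)$ vertices such that the coloring of $G-W$ is standard.
\end{enumerate}
\end{theorem}

In a standard coloring, each $y\in Y$ contributes exactly $2k$ edges of its color to every Hamilton $k$-cycle. The case $m=1$ is thus an exact characterization: when $\delta(G)\ge\frac{kn}{k+1}+C$, all Hamilton $k$-cycles have the same color counts if and only if the coloring is standard. For $k=r=2$, the theorem shows that the second construction is essentially the only obstruction down to minimum degree $\frac23n+\Theta(m)$.

The switching arguments of~\cite{FHLT,CRX} rely on P\'osa's theorem~\cite{Posa} that a small linear forest in a sufficiently dense graph extends to a Hamilton cycle. We need an analogue for powers with an equally small error term, which may be of independent interest.

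\begin{theorem}\label{thm:extension}
For every $k\ge2$ there are $C$ and $n_0$ such that the following holds for all integers $n\ge n_0$ and $m\ge1$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge\frac{kn}{k+1}+Cm$, and let $\mathcal L$ be a family of vertex-disjoint $k$-paths with at most $m$ vertices in total. Then some Hamilton $k$-cycle of $G$ contains every member of $\mathcal L$ as a segment.
\end{theorem}

A term linear in $m$ is necessary here. Indeed, a Hamilton $k$-cycle containing a segment on $m$ vertices that avoids an independent set $Y$ exists only if $|Y|\le\lceil\frac{n-m}{k+1}\rceil$.

The same method applies to orientations. Freschi and Lo~\cite{FL} determined the oriented discrepancy of Hamilton cycles under a minimum degree condition, and squares of Hamilton cycles were recently studied in~\cite{CCWWY}. We obtain the correct order of magnitude for all powers.

\begin{theorem}\label{thm:oriented}
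For every $k\ge2$ there are $C$ and $n_0$ such that, for all integers $n\ge n_0$ and $m\ge1$, every orientation of an $n$-vertex graph with minimum degree at least $\frac{kn}{k+1}+Cm$ contains a Hamilton $k$-cycle with at least $\frac{kn}2+m$ edges pointing the same way around the cycle.
\end{theorem}

This is again optimal up to the value of $C$. In the first construction, orient all edges from $V_i$ to $V_j$ for $1\le i<j$. The same count gives $\frac{kn}{2}-O(m)$ edges in each direction.

\section{The proofs}

We write $N(S)$ for the common neighborhood of a set $S$, and $S+x$ for $S\cup\{x\}$. A vertex \emph{misses} every vertex that is not adjacent to it, including itself. A $j$-clique is a clique on $j$ vertices. Fix $k\ge2$, and define the \emph{surplus} of an $n$-vertex graph $G$ by
\[
\sur(G)=\delta(G)-\frac{kn}{k+1}.
\]
Deleting $j$ vertices lowers the surplus by at most $j$. Each vertex misses at most $\frac{n}{k+1}-\sur(G)$ vertices, so
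\begin{equation}\label{eq:common}
|N(S)|\ge\frac{(k+1-|S|)\,n}{k+1}+|S|\sur(G)\qquad\text{whenever }|S|\le k+1.
\end{equation}

We use the following well-known fact; see, for example,~\cite{BCG}.

\begin{lemma}\label{lem:chain}
Let $j\ge1$, and let $F$ be a graph with $\delta(F)>(1-\frac1j)|V(F)|$. Then any two $j$-cliques of $F$ are joined by a sequence of $j$-cliques in which consecutive members share at least $j-1$ vertices.
\end{lemma}

\begin{proof}
The case $j=1$ is trivial. For $j\ge2$, the graph induced by any neighborhood satisfies the hypothesis with $j-1$. By induction, any two $j$-cliques with a common vertex are joined. The lemma follows because $F$ is connected and each of its edges lies in a $j$-clique.
\end{proof}

We also use the theorem of Andr\'asfai, Erd\H{o}s and S\'os.

\begin{lemma}[\cite{AES}]\label{lem:AES}
For $j\ge2$, every $K_{j+1}$-free graph $F$ with $\delta(F)>\frac{3j-4}{3j-1}|V(F)|$ is $j$-partite.
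\end{lemma}

\subsection{High-level overview of the proof}

The outer strategy is that of Chen, Rong and Xu~\cite{CRX}, whose bad bowties develop the switchings of~\cite{FHLT}. One finds a small configuration along which a cycle can be rerouted so that its color counts change. Either there are many disjoint copies, or deleting few vertices destroys them all. In the second case, the local constraints force a global structure.

For powers of cycles, the rerouting simply exchanges two consecutive vertices. This alters only two edges, and the relevant configuration is a \emph{bad diamond} on four vertices. Unbalanced $4$-cycles also appear in the templates of~\cite{CCGL}. What matters here is that any bad diamond can be completed greedily to a usable segment, without taking a blow-up. A constant surplus is therefore enough.

Most of the work goes into Theorem~\ref{thm:extension}. We first show that a constant surplus suffices to connect any two $k$-cliques by a $k$-path of bounded length. We then apply Theorem~\ref{thm:KSS} as a black box to the unused vertices, and splice the prescribed segments into the resulting cycle. Since we may cut that cycle wherever we like, a reservoir of \emph{constant} size suffices for the splicing. Each unused vertex can then be given its own absorber.

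\subsection{The bad diamonds and their removal}

\begin{defn}
A \emph{diamond} $(x,y;u,v)$ consists of an edge $xy$ and two distinct vertices $u,v\in N(\{x,y\})$, which may or may not be adjacent. It is \emph{bad} if the multisets $\{\chi(ux),\chi(vy)\}$ and $\{\chi(uy),\chi(vx)\}$ differ.
\end{defn}

A \emph{switch} for the diamond $(x,y;u,v)$ is a $k$-path
\[
u_1\cdots u_k\;x\,y\;v_1\cdots v_k\qquad\text{with }u_1=u,\ v_k=v,
\]
that remains a $k$-path when $x$ and $y$ are exchanged. Suppose that a switch is a segment of a Hamilton $k$-cycle. Exchanging $x$ and $y$ then gives another Hamilton $k$-cycle, which has the edges $uy,vx$ in place of $ux,vy$ and is otherwise the same graph.

\begin{prop}\label{prop:switch}
There is $C=C(k)$ such that if $G$ is large and $\sur(G)\ge Cm$, then for any $m$ vertex-disjoint diamonds, some Hamilton $k$-cycle contains vertex-disjoint switches for all of them as segments.
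\end{prop}

\begin{proof}
We build the switches one vertex at a time, using new vertices. For $i=2,\dots,k$, choose $u_i$ adjacent to $x,y,u_1,\dots,u_{i-1}$. Then, for $j=1,\dots,k-1$, choose $v_j$ adjacent to
\[
x,\ y,\ v,\qquad v_1,\dots,v_{j-1},\qquad u_{j+2},\dots,u_k .
\]
This list has $3+(j-1)+(k-j-1)=k+1$ vertices. By~\eqref{eq:common}, each step has at least $(k+1)Cm$ candidates, while at most $(2k+2)m$ vertices are used altogether. The distance from $u_i$ to $v_j$ is $k+2+j-i$, so all required edges are present. Theorem~\ref{thm:extension}, proved in Section~\ref{sec:extension}, now gives the cycle.
\end{proof}

\begin{prop}\label{prop:removal}
Let $G$ be a large $r$-edge-colored graph with $\sur(G)\ge Cm$, where $C$ is as in Proposition~\ref{prop:switch}. Then either outcome~\textup{(1)} of Theorem~\ref{thm:stability} holds, or there is a set $W$ of at most $4r(m-1)$ vertices such that $G-W$ has no bad diamond.
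\end{prop}

\begin{proof}
Take a maximal family of vertex-disjoint bad diamonds. If it has at most $r(m-1)$ members, let $W$ be its vertex set.

Otherwise there are a color $i$ and $m$ members in each of which $\{ux,vy\}$ and $\{uy,vx\}$ contain different numbers of edges of color $i$. By interchanging the names $x$ and $y$ where necessary, we may assume that $\{uy,vx\}$ always contains more. Take the cycle given by Proposition~\ref{prop:switch}, and perform the $m$ exchanges one after another. Each exchange strictly increases the number of edges of color $i$.
\end{proof}

\subsection{Structure of subgraphs without bad diamonds}

For two colors, the classification of cliques in the next proof also occurs in~\cite{BCPT,Bradac}.

\begin{prop}\label{prop:structure}
If $\sur(G')>0$ and the edge-colored graph $G'$ has no bad diamond, then its coloring is standard.
\end{prop}

\begin{proof}
By~\eqref{eq:common}, every clique with at most $k+1$ vertices extends to a $(k+2)$-clique. Let $\mathbf e_1,\dots,\mathbf e_r$ be the standard basis of $\mathbb Z^r$. As no diamond is bad, for every edge $xy$ the vector
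\[
D(x,y)=\mathbf e_{\chi(ux)}-\mathbf e_{\chi(uy)}
\]
is independent of the choice of $u\in N(\{x,y\})$.

Let $Q$ be a $(k+2)$-clique that is not monochromatic. Then there are $x,y\in Q$ with $D(x,y)=\mathbf e_a-\mathbf e_b$ for distinct colors $a,b$. All other vertices of $Q$ are joined to $x$ in color $a$ and to $y$ in color $b$. For any two of them, say $u$ and $v$, evaluating $D(x,u)$ at $y$ and at $v$ gives
\[
\mathbf e_{\chi(xy)}+\mathbf e_{\chi(uv)}=\mathbf e_a+\mathbf e_b .
\]
If $\chi(xy)=a$, then all edges of $Q$ at $x$ have color $a$ and all other edges have color $b$. The case $\chi(xy)=b$ is symmetric.

Thus each $(k+2)$-clique $Q$ has a \emph{base color}, and one of two things happens. Either all edges of $Q$ have the base color, or the exceptions form a monochromatic star joining one vertex, the \emph{center}, to all others. Since $k+2\ge4$, the base color and the center are unique.

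These data can be read off from any edge $xy$ of $Q$. If $D(x,y)=0$, then neither end is the center, and the base color is $\chi(xy)$. Otherwise, the base color is the color in the support of $D(x,y)$ other than $\chi(xy)$, and the center is the end that is joined to $N(\{x,y\})$ in color $\chi(xy)$. Hence two $(k+2)$-cliques that share an edge $xy$ have the same base color, and $x$ is the center of both or of neither.

By Lemma~\ref{lem:chain} with $j=k+1$, any two $(k+2)$-cliques are joined by a sequence of $(k+2)$-cliques in which consecutive members share an edge. So they all have the same base color $b$. Similarly, Lemma~\ref{lem:chain} applied to $G'[N(x)]$ with $j=k$ joins any two $(k+2)$-cliques containing $x$ by a sequence in which consecutive members share an edge at $x$. Therefore, if $x$ is the center of one of these cliques, then it is the center of all of them, and its star always has the same color.

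Let $Y$ be the set of centers. Every edge lies in a $(k+2)$-clique, and that clique has at most one center. Thus $Y$ is independent, and $b$ and $Y$ show that the coloring is standard.
\end{proof}

\subsection{Connecting two cliques}

A $k$-path \emph{connects} two disjoint ordered $k$-cliques if it starts with the first and ends with the second. Its other vertices are \emph{inner}. Connecting lemmas are a standard tool; see~\cite{FK} for squares and~\cite{DRRS} for general $k$ with linear surplus. We need one for constant surplus.

\begin{prop}\label{prop:connect}
There is $\ell=\ell(k)$ such that in every large graph $G$ with $\sur(G)\ge\ell$, any two disjoint ordered $k$-cliques are connected by a $k$-path with at most $\ell$ inner vertices.
\end{prop}

We first identify the two obstructions that arise just below the threshold. A \emph{$k$-walk} is defined like a $k$-path, except that vertices may repeat.

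\begin{lemma}\label{lem:dichotomy}
Let $0<\gamma\ll\eta\ll1/k$, and let $R$ be an $N$-vertex graph with $\delta(R)\ge(\frac{k}{k+1}-\gamma)N$. Then at least one of the following holds:
\begin{enumerate}
\item[\textup{(a)}] any two ordered $k$-cliques are the beginning and the end of a $k$-walk with at least $2k$ terms;
\item[\textup{(b)}] there are disjoint sets $X_1,\dots,X_{k+1}$ of size at least $(\frac1{k+1}-\eta)N$, and a permutation $\sigma$ of $[k+1]$ that is either the identity or the transposition of $k$ and $k+1$, such that for each $i$ no edge has one end in $X_i$ and the other in $X_{\sigma(i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=\frac1{k+1}+\gamma$. Every vertex misses at most $\lambda N$ vertices. In particular, independent sets have size at most $\lambda N$, and any $k$ vertices have a common neighbor. If $R$ is $K_{k+2}$-free, then it is $(k+1)$-partite by Lemma~\ref{lem:AES}. Each part has size at least $(1-k\lambda)N$, so (b) holds. Assume from now on that $R$ contains a $(k+2)$-clique $Q$.

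Call two $k$-cliques \emph{linked} if they are joined by a sequence of $k$-cliques in which any two consecutive members lie in a common $(k+1)$-clique.

\medskip\noindent\textbf{Case 1.} Any two $k$-cliques are linked.

If two ordered $(k+1)$-cliques differ in at most one position, then their concatenation is a $k$-walk. By the assumption of this case, changes of one position at a time take any ordered $(k+1)$-clique into $Q$. Inside $Q$, the spare vertex allows such changes to produce every ordered $(k+1)$-clique. Since every ordered $k$-clique extends at either end to an ordered $(k+1)$-clique, (a) follows.

\medskip\noindent\textbf{Case 2.} Some two $k$-cliques are not linked.

By Lemma~\ref{lem:chain} with $j=k$, there are a $(k-1)$-clique $P$ and $x,y\in N(P)$ such that $P+x$ and $P+y$ are not linked. Then $x$ and $y$ lie in different components $X$ and $Y$ of $R[N(P)]$. Since $|N(P)|\ge(1-(k-1)\lambda)N$, we have
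\[
\Big(\frac1{k+1}-k\gamma\Big)N\le|X|,|Y|\le\lambda N .
\]
Each vertex of $X$ therefore misses $Y$ and at most $(k+1)\gamma N$ further vertices. The same holds with $X$ and $Y$ interchanged. Let $Z$ be the set of vertices outside $X\cup Y$ that miss at most $\sqrt\gamma N$ vertices of $X\cup Y$. Counting non-edges gives
\[
|Z|\ge\Big(\frac{k-1}{k+1}-(k+2)\sqrt\gamma\Big)N .
\]

Suppose that $Z$ contains a $k$-clique $T$. Then $X\cap N(T)$ spans an edge $x_1x_2$, and $P+x$ is linked to $P+x_1$. We have
\[
|N(\{x_1,x_2\})|\ge N-|Y|-2(k+1)\gamma N>(k-1)\lambda N .
\]
So Lemma~\ref{lem:chain} applies to this common neighborhood with $j=k-1$, and it joins $P$ to a $(k-1)$-subset $T'$ of $T$. Adding $x_1$ and $x_2$ to every clique of the sequence shows that $P+x_1$ is linked to $T'+x_1$, and hence to $T$. By symmetry, $P+y$ is also linked to $T$, a contradiction.

Thus $R[Z]$ is $K_k$-free, and it has minimum degree at least $|Z|-\lambda N$. It is therefore $(k-1)$-partite, trivially for $k=2$ and by Lemma~\ref{lem:AES} for $k\ge3$. Each part has size at least $|Z|-(k-2)\lambda N$. These parts, together with $X$ and $Y$, satisfy (b).
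\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:connect}]
Let $K$ and $K'$ be the two ordered cliques, and choose constants with
\[
1/n\ll1/\ell\ll1/N_0\ll\varepsilon\ll\gamma\ll\eta\ll1/k .
\]
The degree form of the regularity lemma (see~\cite{KS}) gives $N\le N_0$ disjoint clusters of equal size, covering all but $\varepsilon n$ vertices, with the following property. Let $R$ be the graph on the clusters whose edges are the $\varepsilon$-regular pairs of density at least $\gamma/4$. Then $\delta(R)\ge(\frac k{k+1}-\gamma)N$, and all but $\gamma n^2$ edges of $G$ lie in pairs that are edges of $R$. Apply Lemma~\ref{lem:dichotomy} to $R$.

\medskip\noindent\textbf{Case 1.} Outcome (a) holds.

Write $K=(a_1,\dots,a_k)$ and $A_j=N(\{a_j,\dots,a_k\})$. By~\eqref{eq:common}, $|A_j|\ge\frac{jn}{k+1}$. So at least $(\frac j{k+1}-2\gamma)N$ clusters have at least a $\gamma$-fraction of their vertices in $A_j$. This exceeds $(j-1)(\frac1{k+1}+\gamma)N$. We can thus greedily choose an ordered $k$-clique of $R$ whose $j$th cluster has this property for every $j\in[k]$.

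Do the same backwards from $K'$, and join the two cliques of $R$ by a $k$-walk $W_1\cdots W_L$ with $L\ge2k$. We may take $L$ bounded in terms of $N_0$, so $L\le\ell$.

For $j\le k$, give position $j$ the candidate set $W_j\cap A_j$, and treat the last $k$ positions symmetrically. Give every other position its whole cluster. Now choose distinct vertices $z_1,\dots,z_L$ outside $K\cup K'$ in order, each from its current candidate set. We require $z_i$ to be adjacent to at least a $\gamma/5$-fraction of the candidate set of each of the next $k$ positions, and we then shrink those sets to its neighborhood. Every candidate set keeps at least a $\gamma(\gamma/5)^k$-fraction of its cluster, and regularity excludes at most a $k\varepsilon$-fraction of the cluster at each step. So the process succeeds, and $Kz_1\cdots z_LK'$ is a $k$-path.

\medskip\noindent\textbf{Case 2.} Outcome (b) holds.

Let $V_i$ be the union of the clusters in $X_i$. Then $|V_i|\ge(\frac1{k+1}-2\eta)n$, and at most $\eta n^2$ edges join $V_i$ to $V_{\sigma(i)}$. Obtain $U_i$ from $V_i$ by deleting the at most $2\sqrt\eta n$ vertices that have more than $\sqrt\eta n$ neighbors in $V_{\sigma(i)}$. Put $\beta=3\sqrt\eta$, and call $i,j\in[k+1]$ \emph{compatible} if $j\ne\sigma(i)$. Since each vertex misses at most $\frac n{k+1}$ vertices, the following hold:
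\begin{itemize}
\item $|U_i|\ge(\frac1{k+1}-\beta)n$;
\item each vertex of $U_i$ has at most $\beta n$ neighbors in $U_{\sigma(i)}$;
\item each vertex of $U_i$ misses at most $\beta n$ vertices of $U_j$ whenever $i$ and $j$ are compatible.
\end{itemize}

\emph{Bridges.} For any vertex $v$, at most one set $U_j$ contains fewer than $\frac{n}{4(k+1)}$ neighbors of $v$. We can therefore give $v$ a \emph{label} $i$ such that $v$ has at least $\frac{n}{4(k+1)}$ neighbors in every $U_j$ with $j$ compatible with $i$. Vertices of $U_i$ receive the label $i$.

Some label $h$ is used at least $\frac n{k+1}$ times. As $\sur(G)\ge\ell$, every vertex has at least $\ell$ neighbors with label $h$. Call an edge $uu'$ a \emph{bridge} if $u\in U_{\sigma(h)}$ and $u'$ has label $h$. Greedily, we find at least $\ell/3$ vertex-disjoint bridges.

\emph{The ends.} Any $k$ vertices have at least $\frac n{k+1}$ common neighbors. At most $(k+1)\beta n$ of these lie outside $\bigcup_iU_i$, and a vertex of $U_i$ has at most $\beta n$ neighbors in $U_{\sigma(i)}$. Hence we can greedily extend $K$ to a $k$-path $KM$, where $M$ consists of $k$ vertices of $\bigcup_iU_i$ with pairwise compatible labels. In the same way we find a $k$-path $M'K'$ disjoint from $KM$.

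\emph{A word of labels.} Consider words over $[k+1]$ in which some disjoint pairs of consecutive positions are \emph{marked}. Each marked pair carries the letters $\sigma(h)$ and $h$, and is written in brackets. Call a word \emph{valid} if any two letters at distance at most $k$ are compatible, except when they form a marked pair. A \emph{block} is an unmarked word of $k+1$ pairwise compatible letters. We claim that for any two blocks $B,B'$, some valid word starts with $B$ and ends with $B'$.

This relation between blocks is transitive. It holds, without marked pairs, if $B'$ is a cyclic shift of $B$ or differs from $B$ in at most one position.

If $\sigma$ is the identity, then the blocks are the permutations of $[k+1]$. Let $\pi$ and $\pi'$ be orderings of $[k+1]\setminus\{h\}$ that differ by an adjacent transposition. Then
\[
h\,\pi\;[h\,h]\;\pi'\,h
\]
is valid, because equal letters not forming the marked pair are at distance at least $k+1$. Together with cyclic shifts, this proves the claim for the identity.

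Now let $\sigma$ be the transposition. Name the letters $k$ and $k+1$ as $p$ and $q$ in such a way that $h\ne p$. Each of $p,q$ is compatible with itself, and no block contains both. By changing one position at a time, any block can be turned into $p\cdots p$ or $q\cdots q$, and back. Since the reverse of a valid word is valid, it suffices to join one block containing $p$ to one block containing $q$. Let $A$ be the word $1\,2\cdots(k-1)$. If $h=q$, use
\[
p\,p\,A\;[p\,q]\;A\,q\,q .
\]
If $h\le k-1$, let $A'$ be $A$ with $h$ deleted, and use
\[
h\,p\,p\,A'\;[h\,h]\;q\,q\,A'\,h .
\]
In both words, incompatible letters not forming the marked pair are at distance at least $k+1$. This proves the claim.

Any $k$ pairwise compatible letters extend to a block at either end. Hence some valid word, of length bounded in terms of $k$, starts with the labels of $M$ and ends with the labels of $M'$. By repeating blocks, we may assume that its first $k$ positions, its last $k$ positions and its marked pairs are at distance more than $2k$ from one another.

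\emph{The embedding.} Place $M$ and $M'$ at the ends of the word. Place vertex-disjoint bridges avoiding $KM$ and $M'K'$ on the marked pairs, matching labels with letters. Fill the remaining positions one at a time, using a new vertex of $U_i$ for the letter $i$. Such a vertex must be adjacent to at most $2k$ vertices already placed. All of them have labels compatible with $i$, and at most one lies outside $\bigcup_jU_j$. There are thus at least $\frac{n}{4(k+1)}-2k\beta n$ candidates. So the embedding succeeds, and it gives the required $k$-path.
\end{proof}

\subsection{Extending path systems}\label{sec:extension}

We now use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, with the usual absorbers for powers of paths (see~\cite{DRRS}). An \emph{absorber} for a vertex $x$ is a $k$-path on $2k$ vertices inside $N(x)$. If it is a segment of a $k$th power of a cycle not containing $x$, then $x$ can be inserted at its middle.

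\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Take $\ell$ from Proposition~\ref{prop:connect}. Let $\rho$ be a sufficiently large integer in terms of $k$, and let $C$ be large in terms of $k,\ell,\rho$. The degree condition implies $Cm\le\frac n{k+1}$.

Steps 1--3 below select at most $C'm$ vertices, where $C'$ depends only on $k,\ell,\rho$. We take $C\ge2C'+2\ell$. After deleting any of the selected vertices, we then still have a graph with at least $n/2$ vertices and surplus at least $Cm/2\ge\ell$. Consequently, \eqref{eq:common} and Proposition~\ref{prop:connect} can always be applied so that all new vertices avoid those selected earlier.

By extending the members of $\mathcal L$ greedily, we may assume that each has at least $k$ vertices and that together they have at most $km$ vertices.

\medskip\noindent\textbf{Step 1: the reservoir.}
Let $S$ be a uniformly random $\rho$-subset of $V(G)\setminus V(\mathcal L)$. Every vertex misses at most a $\frac1{k+1}$-fraction of $V(G)\setminus V(\mathcal L)$. Call a vertex \emph{good} if it misses at most
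\[
\Big(\frac1{k+1}+\frac1{2k(k+1)}\Big)\rho
\]
vertices of $S$. By Hoeffding's inequality, a fixed vertex fails to be good with probability at most $e^{-c\rho}$ for some $c=c(k)>0$. This remains true conditional on the vertex lying in $S$. By Markov's inequality, we can therefore fix $S$ so that all its vertices are good and at most $\frac n{8k}$ vertices of $G$ are not good. Any $k$ good vertices have at least $\frac{\rho}{2(k+1)}\ge2k$ common neighbors in $S$.

\medskip\noindent\textbf{Step 2: the connectors.}
Choose two new disjoint ordered $k$-cliques $E$ and $E'$. For \emph{every} ordered $k$-clique $M\subseteq S$, use Proposition~\ref{prop:connect} to choose a $k$-path $P_M$ connecting $M$ to $E$ and a $k$-path $P'_M$ connecting $E'$ to $M$, each with new inner vertices. Let $X$ consist of $S$ and all these inner vertices. Then $|X|\le\rho+2\ell\rho^k$.

\medskip\noindent\textbf{Step 3: the absorbers.}
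For each $x\in X$, choose an absorber on new vertices. This can be done greedily by~\eqref{eq:common}, as each of its vertices need only be adjacent to $x$ and to at most $k$ predecessors. Now apply Proposition~\ref{prop:connect} at most $m+|X|+1$ times, with new inner vertices. This gives a single $k$-path $P$ that starts with $E$, ends with $E'$, avoids $X$, and contains all the absorbers and all members of $\mathcal L$ as segments.

\medskip\noindent\textbf{Step 4: the splicing.}
By Theorem~\ref{thm:KSS}, the graph $G-V(P)-X$ has a Hamilton $k$-cycle. This cycle has at least $n/2$ vertices, and at most $n/4$ of its segments of $2k$ vertices contain a vertex that is not good. So it has $2k$ consecutive good vertices. Cutting the cycle in the middle of them gives a $k$-path $T$ whose first $k$ and last $k$ vertices are good.

All vertices of $S$ are good. We can thus greedily extend $T$ at both ends to a $k$-path $M'TM$, where $M$ and $M'$ are disjoint ordered $k$-cliques in $S$. Glue the four $k$-paths
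\[
M'TM,\qquad P_M,\qquad P,\qquad P'_{M'}
\]
cyclically along their common end cliques. The result is a $k$th power of a cycle that covers every vertex outside $X$. Finally, insert each unused vertex of $X$ into its own absorber. This leaves the members of $\mathcal L$ intact and produces the required Hamilton $k$-cycle.
\end{proof}

\subsection{Finishing the proofs of Theorems~\ref{thm:main}, \ref{thm:stability} and~\ref{thm:oriented}}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $C>4r$ be at least the constant of Proposition~\ref{prop:switch}. If (1) fails, then Proposition~\ref{prop:removal} gives a set $W$ of at most $4r(m-1)$ vertices such that $G-W$ has no bad diamond. Since $\sur(G-W)\ge Cm-|W|>0$, Proposition~\ref{prop:structure} gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_1$ be the constant of Theorem~\ref{thm:stability}, and put $C=2C_1+8r+1$. Apply that theorem with $2m$ in place of $m$.

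In outcome (1), two Hamilton $k$-cycles differ by at least $2m$ in the number of edges of some color. One of them has color-bias at least $m$.

In outcome (2), we have $|W|\le8rm$. Let $b$ and $Y$ be the base color and the independent set of $G-W$, so that $|Y|\le n-\delta(G)$. Take any Hamilton $k$-cycle $H$ of $G$, which exists by Theorem~\ref{thm:KSS}. It is $2k$-regular, and each of its edges not of color $b$ meets $Y\cup W$. Using $\delta(G)\ge\frac{r+1}{2r}n+Cm$, we obtain
\[
|\chi^{-1}(b)\cap E(H)|\ \ge\ kn-2k\big(n-\delta(G)\big)-2k|W|\ \ge\ \frac{kn}r+2k(C-8r)m\ \ge\ \frac{kn}r+m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oriented}]
For adjacent vertices $a$ and $b$, put $o(a,b)=1$ if the edge points from $a$ to $b$, and $o(a,b)=-1$ otherwise. The \emph{balance} of a Hamilton $k$-cycle is its number of forward edges minus its number of backward edges. For $u\in N(\{x,y\})$, let $g(u)=o(u,x)-o(u,y)$, which is even. Exchanging $x$ and $y$ in a switch for $(x,y;u,v)$ decreases the balance by
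\begin{equation}\label{eq:oriented}
2o(x,y)+g(u)+g(v).
\end{equation}

Take any edge $xy$ and any three of its common neighbors. If~\eqref{eq:oriented} vanished for all three pairs $u,v$ of them, then $g$ would take the odd value $-o(x,y)$, which is impossible. So we can greedily find $2m$ vertex-disjoint diamonds for which~\eqref{eq:oriented} is nonzero. After interchanging the names $x$ and $y$ where necessary, it is at least $2$ for each of them.

Proposition~\ref{prop:switch} now gives two Hamilton $k$-cycles whose balances differ by at least $4m$. One of them has balance at least $2m$ in absolute value, so at least $\frac{kn}2+m$ of its edges point the same way.
\end{proof}

\section{Concluding remarks}

We have shown that the color-bias guaranteed for Hamilton $k$-cycles grows linearly with the excess of the minimum degree over $\max\{\frac k{k+1},\frac{r+1}{2r}\}n$, as soon as that excess is a large constant. We made no attempt to optimize the constants, and our proof makes both $C$ and $n_0$ very large. It would be interesting to find the best slope in Theorem~\ref{thm:main} and the best constant in Theorem~\ref{thm:extension}.

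For $k=r=2$, Theorem~\ref{thm:stability} with $m=1$ locates the first appearance of an unbalanced cycle exactly. If $\delta(G)>\frac34n$, then a standard coloring has $4|Y|<n$ edges outside the base color in every Hamilton $2$-cycle, so some Hamilton $2$-cycle is always unbalanced. The second construction shows that $\delta(G)=\frac34n$ is not enough. For the other pairs $(k,r)$, our results leave an additive constant undetermined. Does $\delta(G)>\frac{kn}{k+1}$ already force a Hamilton $k$-cycle with nonzero color-bias?

\end{document}
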